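\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{{\rm W}}
\newcommand{\Co}{{\rm C}}
\newcommand{\J}{{\rm J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcp}{{\sf Mcp}}
\newcommand{\hn}{{\sf hn}}
\newcommand{\Proj}{{\sf Pr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fr}{\hfill$\blacksquare$}

\title{Hahn--Banach and Baire theorems\\ on arbitrary hyperbolic Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gigli's theory of hyperbolic Banach spaces the linear maps of interest are those that preserve directed suprema. We prove that such a map can be inserted between a superadditive map that preserves directed suprema and any subadditive majorant, on an arbitrary wedge and with values in an arbitrary cone with joins. This was known for scalar maps, and for sources with the directed decomposition property. Neither the assumption on the lower bound nor the one on the target can be weakened.

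\medskip
The variant in which an arbitrary given linear map is added to the unknown one holds precisely on the wedges with the directed truncation property. The proof uses a separation theorem, which also embeds every wedge in a cone with joins.

\medskip
Finally, we show that the chronological topology of every hyperbolic Banach space is strong Choquet, hence Baire, with no lattice assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

In \cite{Gig25} Gigli proposed a functional analysis adapted to Lorentzian signature; see \cite{KO25,GOPXZ26} for later developments. Its objects are \emph{wedges}, whose elements can be added and multiplied by non-negative scalars, and which are ordered by the sum. A \emph{cone} is a directed complete wedge, and a hyperbolic Banach space is a cone with a superadditive `norm'. Continuity is replaced by the preservation of directed suprema, called Monotone Convergence Property ($\mcp$). Linear maps with the $\mcp$ are called \emph{morphisms}.

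Let $\varphi$ be superadditive and $\psi$ subadditive, with values in a \emph{cone with joins}, i.e.\ a cone in which infima exist and commute with translations. The extension theorem \cite[Theorem 3.17]{Gig25} produces linear maps $M$ with
\begin{equation}\label{eq:sandwich}
\varphi\leq M\leq\psi.
\end{equation}
These need not be morphisms, and a central question of \cite{Gig25} is when $M$ can be replaced by one. The answer in \cite[Theorem 3.27]{Gig25} requires that $\varphi$ has the $\mcp$, possibly after a translation, and that the source is a cone with the \emph{directed decomposition property}. The Baire theorem \cite[Theorem 4.5]{Gig25} requires instead that the space is a cone with joins.

Both structural assumptions exclude basic examples. Positive operators on $\ell^2$ violate the first (Section \ref{se:operators}). The completed future cone of four-dimensional Minkowski spacetime is not a lattice, so it violates the second. Our aim is to remove these assumptions and to identify what is really needed.

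The closest earlier result outside \cite{Gig25} is Keimel's sandwich theorem \cite[Theorem 8.2]{Kei08}, derived from work of Roth \cite{Rot00} and recently extended to barycentric algebras in \cite{GL25}. It states that on a semitopological cone a lower semicontinuous linear functional can be inserted between a lower semicontinuous superlinear functional and a sublinear majorant. Applied to the Scott topology, it already removes the directed decomposition property when the target is $[0,\infty]$. For non-cancellative targets, and without continuity, extension problems were studied by Wehrung \cite{Weh92}, who characterized the injective positively ordered monoids. For order continuous operators between ordered vector spaces see \cite{Bil26}.

\subsection{Main results}

The {\bf first main result} is a
\[
\text{sandwich theorem for morphisms from any wedge to any cone with joins.}
\]
If $\varphi$ has the $\mcp$, then $M$ in \eqref{eq:sandwich} can always be replaced by a morphism. Conversely, if this is possible for all $M$ and $\psi$, then $\varphi$ has the $\mcp$. Theorem \ref{thm:sandwich} proves this and also covers the translated assumption of \cite{Gig25}. Theorem \ref{thm:ext} is the corresponding statement for extensions from a subwedge. The morphism is found as a minimal majorant of $\varphi$. The recipe of \cite{Gig25}, which takes the largest map $\Proj(M)\leq M$ with the $\mcp$, cannot work in this generality (Section \ref{se:nolargest}).

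The {\bf second main result}, Theorem \ref{thm:target}, is that
\[
\text{among all cones, only cones with joins can serve as targets,}
\]
both in our theorem and in the extension theorem of \cite{Gig25}.

In \cite{Gig25} the more general inequality $\varphi\leq L+M\leq\psi$ is also considered, where $L$ is a given morphism. Here the source does matter. The {\bf third main result}, Theorem \ref{thm:source}, is a
\[
\text{characterization of the sources on which this problem is solvable for all linear $L$.}
\]
They are the wedges with the \emph{directed truncation property}. This follows from the directed decomposition property and involves no completeness. Under it, $\Proj$ is a linear projection onto morphisms, and $L$ need not have the $\mcp$. Necessity comes from a separation theorem of independent interest, Theorem \ref{thm:sep}: every non-empty Scott-closed convex subset of a wedge is a sublevel set of a morphism into a cone with joins. In particular every wedge embeds in a cone with joins, which settles the injectivity question in \cite[Remark 3.5]{Gig25}.

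The {\bf fourth main result}, Theorem \ref{thm:baire}, is the
\[
\text{Baire property of the chronological topology of every hyperbolic Banach space,}
\]
in the stronger form of a winning strategy in the strong Choquet game.

Section \ref{se:examples} answers three further questions of \cite{Gig25} in the negative: the dual of a cone need not be a cone, the map into the bidual need not preserve the norm, and the directed completion of a wedge need not be a cone. The first of these examples also shows that \cite[Theorem 3.24]{Gig25}, which treats $L\neq0$ on arbitrary wedges, is not correct as stated. We do not use that theorem.

\subsection{Some venues of further research}

\begin{itemize}
\item[i)] Our necessary conditions concern solvability for all upper bounds. For a single pair $\varphi\leq\psi$ we only obtain that a morphism lies between them if and only if a superadditive map with the $\mcp$ does. The natural guess $\varphi\leq\Proj(\psi)$ is not sufficient (Section \ref{se:dixmier}).
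\item[ii)] The directed truncation property implies that the dual is a cone. We do not characterize the wedges whose dual is a cone, and we do not know whether directed truncation and directed decomposition differ on cones.
\end{itemize}

\section{Wedges, cones and truncated differences}

\subsection{Definitions and basic facts}

We follow the terminology of \cite{Gig25} and assume the Axiom of Choice. Directed sets are non-empty.

\begin{definition}[Wedges and cones]
A \emph{prewedge} is a commutative monoid $(\W,+,0)$ with a product by scalars in $[0,\infty)$ that is associative, distributes over both sums, and satisfies $1v=v$ and $0v=0$. We write $v\leq w$ if $v+z=w$ for some $z$. A \emph{wedge} is a prewedge in which $\leq$ is antisymmetric and
\begin{equation}\label{eq:arch}
v=\sup_{\eta<1}\eta v\qquad\text{for every }v.
\end{equation}
A \emph{cone} is a wedge in which every directed set has a supremum; its maximum is denoted $\infty$. A \emph{cone with joins} is a cone in which every subset $A$ has an infimum and
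\begin{equation}\label{eq:inf}
\inf(v+A)=v+\inf A\qquad\text{for every }v.
\end{equation}
\end{definition}

A cone with joins is a complete lattice. Examples are $[0,\infty]$, products of cones with joins, and
\[
E_+^\infty:=E_+\cup\{\infty\},\qquad E\text{ a Dedekind complete vector lattice},
\]
with a single absorbing point added. A \emph{subwedge} is a subset containing $0$ and stable under the operations.

We use the following elementary facts from \cite[Section 3.1]{Gig25}. In a wedge, if $\lambda>0$ and $A\neq\emptyset$ has a supremum, then
\begin{gather}
v=\inf_{\eta>1}\eta v,\qquad \sup(\lambda A)=\lambda\sup A,\qquad\sup(v+A)=v+\sup A,\label{eq:sup}\\
a+v\leq b+v\qquad\Rightarrow\qquad a+\lambda v\leq b+\lambda v.\label{eq:canc1}
\end{gather}
In a cone with joins the \emph{part at infinity} $\eps v:=\inf_{\lambda>0}\lambda v$ satisfies
\begin{gather}
v+\eps v=v,\qquad\lambda\,\eps v=\eps v\quad(\lambda>0),\qquad\eps(v+w)=\eps v+\eps w,\label{eq:eps}\\
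a+v\leq b+v\qquad\Rightarrow\qquad a\leq b+\eps v.\label{eq:canc2}
\end{gather}

A map $f$ is \emph{superadditive} if $f(\lambda v)=\lambda f(v)$ for all $\lambda\geq0$ and $f(v+w)\geq f(v)+f(w)$. It is \emph{subadditive} if the same holds with the inequality reversed, and \emph{linear} if it is both. Superadditive maps are monotone. Inequalities between maps are meant pointwise. A linear map into a cone, defined on a subwedge that is also a lower set, remains linear when extended by $\infty$.

We put $\dn D:=\{y:y\leq d\text{ for some }d\in D\}$ and $\dn x:=\dn\{x\}$. A subset of a wedge is \emph{closed} if it is Scott-closed, i.e.\ a lower set containing the existing suprema of its directed subsets. The closure of $A$ is $\widehat A$. A map $f$ has the $\mcp$ if $f(\sup D)=\sup f(D)$ for every directed $D$ having a supremum. For maps into a cone with joins, this holds if and only if all the sets $\{f\leq c\}$ are closed. Sums and pointwise suprema of such maps have the $\mcp$. Hence every map $f$ from a wedge to a cone with joins has a largest minorant with the $\mcp$, denoted $\Proj(f)$.

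The set of morphisms from $\W$ to $\J$ is $\Hom(\W,\J)$, and $\W^*:=\Hom(\W,[0,\infty])$.

\subsection{Truncated differences}

Let $\J$ be a cone with joins. For $a,b\in\J$ put $a\ominus b:=\inf\{z:a\leq b+z\}$; this operation also appears in \cite{Weh92}. By \eqref{eq:inf} the infimum is attained, so
\begin{equation}\label{eq:res}
a\ominus b\leq z\qquad\Leftrightarrow\qquad a\leq b+z.
\end{equation}
Also, $(\lambda a)\ominus(\lambda b)=\lambda(a\ominus b)$. The next lemma is our substitute for cancellation.

\begin{lemma}[Three inequalities]\label{le:three}
Let $a,a',b,b',z\in\J$ satisfy
\[
a\leq b+z,\qquad a'\leq b'+z,\qquad a+a'\leq b+b'+z.
\]
Then $(a\ominus b)+(a'\ominus b')\leq z$.
\end{lemma}
\begin{proof}
Put $y:=a\ominus b\leq z$ and choose $y'$ with $y+y'=z$. Replacing $y'$ by $y'+\eps y$, we can assume $y'+\eps y=y'$. By \eqref{eq:res} it suffices to prove $a'\leq b'+y'$.

Write $a\vee b=b+t$. Then $y\leq t$, so $b+y\leq a\vee b$. By \eqref{eq:sup} and the last two assumptions,
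\[
a'+(b+y)\leq(a'+a)\vee(a'+b)\leq b+b'+z=b'+y'+(b+y).
\]
Thus \eqref{eq:canc2} and \eqref{eq:eps} give $a'\leq b'+y'+\eps b$. We also have $a'\leq b'+y'+y$. By \eqref{eq:inf},
\[
a'\leq b'+y'+m,\qquad\text{where }m:=y\wedge\eps b.
\]
Write $y=m+n$. Since $b+m\leq b+\eps b=b$, we have $a\leq b+n$, i.e.\ $y\leq n$. Hence $m+y\leq y$, and \eqref{eq:canc2} gives $m\leq\eps y$. Therefore $a'\leq b'+y'+\eps y=b'+y'$.
\end{proof}

\section{Existence of morphisms}

\subsection{Minimal majorants}

Minimizing among subadditive maps is a classical route to Hahn--Banach theorems, see \cite{FL81}. What matters here is that the minimizer satisfies an equation, from which both linearity and the $\mcp$ can be read off.

\begin{lemma}[Minimal majorants]\label{le:min}
Let $\W$ be a prewedge, $\J$ a cone with joins, $\varphi:\W\to\J$ superadditive and $\psi\geq\varphi$ subadditive. Then there is a linear map $p$ with $\varphi\leq p\leq\psi$ such that, for all $v\in\W$ and $c\in\J$,
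\begin{equation}\label{eq:var}
p(v)\leq c\qquad\Leftrightarrow\qquad\varphi(v+w)\leq c+p(w)\quad\forall w\in\W.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:inf}, the pointwise infimum of a chain of subadditive maps is subadditive. Zorn's lemma thus gives a minimal element $p$ among the subadditive maps between $\varphi$ and $\psi$.

The implication $\Rightarrow$ in \eqref{eq:var} follows from $\varphi(v+w)\leq p(v)+p(w)$. For the converse define
\[
q(x):=\inf\{tc+p(w)\ :\ t\geq0,\ w\in\W,\ x=tv+w\}.
\]
Then $q\leq p$, $q(v)\leq c$, and $q$ is subadditive by \eqref{eq:inf}. For $t>0$ we have
\[
\varphi(tv+w)=t\,\varphi(v+t^{-1}w)\leq tc+p(w),
\]
and the outer inequality also holds for $t=0$. Hence $q\geq\varphi$. Minimality gives $q=p$, so $p(v)\leq c$.

By \eqref{eq:res}, we can restate \eqref{eq:var} as
\begin{equation}\label{eq:var2}
p(v)=\sup_{w\in\W}\big(\varphi(v+w)\ominus p(w)\big).
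\end{equation}
In particular $p$ is monotone. Given $v,v',w,w'\in\W$, put
\[
a:=\varphi(v+w),\quad a':=\varphi(v'+w'),\quad b:=p(w),\quad b':=p(w'),\quad z:=p(v+v').
\]
By monotonicity $a\leq b+z$ and $a'\leq b'+z$. Moreover $a+a'\leq\varphi(v+v'+w+w')\leq b+b'+z$. Lemma \ref{le:three} gives $(a\ominus b)+(a'\ominus b')\leq z$. Taking suprema in $w,w'$ and using \eqref{eq:var2} and \eqref{eq:sup}, we get $p(v)+p(v')\leq p(v+v')$. Thus $p$ is linear.
\end{proof}

\begin{remark}
Put on $\W$ any topology with continuous translations. By \eqref{eq:var}, if $\varphi$ has closed sublevel sets for that topology, then so does $p$. For $\J=[0,\infty]$ this is Keimel's theorem, which therefore extends to all cones with joins.\fr
\end{remark}

\begin{corollary}\label{cor:tight}
Let $\W$, $\J$, $\varphi$ be as in Lemma \ref{le:min}, let $D\subset\W$ be directed and put $r:=\sup\varphi(D)$. Then there is a linear map $M\geq\varphi$ with $M\leq r$ on $D$.
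\end{corollary}
\begin{proof}
Put $\psi(y):=\inf\{tr:t\geq0\text{ and }y\leq td\text{ for some }d\in D\}$, where $\inf\emptyset=\infty$. Then $\psi\geq\varphi$ and $\psi\leq r$ on $D$. Since $D$ is directed, \eqref{eq:inf} shows that $\psi$ is subadditive. Apply Lemma \ref{le:min}.
\end{proof}

\subsection{Sandwich and extension theorems}

\begin{theorem}[Sandwich theorem for morphisms]\label{thm:sandwich}
Let $\W$ be a wedge, $\J$ a cone with joins, $\varphi:\W\to\J$ superadditive and $\bar v\in\W$. The following are equivalent:
\begin{itemize}
\item[i)] The map $v\mapsto\varphi(v+\bar v)$ has the $\mcp$.
\item[ii)] For every subadditive $\psi\geq\varphi$ there is a morphism $T\leq\psi$ with $\varphi\leq T+\eps(\psi(\bar v))$.
\item[iii)] The same holds for every linear $\psi\geq\varphi$.
\end{itemize}
In particular, taking $\bar v=0$, the map $\varphi$ has the $\mcp$ if and only if for every subadditive (equivalently, every linear) $\psi\geq\varphi$ there is a morphism $T$ with $\varphi\leq T\leq\psi$.
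\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ Put $e:=\eps(\psi(\bar v))$ and $\varphi_e(v):=\varphi(v)\ominus e$. Since $\lambda e=e$ for $\lambda>0$, the map $\varphi_e$ is homogeneous. It is superadditive by Lemma \ref{le:three}, applied with $a=\varphi(v)$, $a'=\varphi(v')$, $b=b'=e$ and $z=\varphi_e(v+v')$. Let $T$ be the linear map given by Lemma \ref{le:min} for $\varphi_e\leq\psi$. Then $T\leq\psi$, $\varphi\leq T+e$, and
\begin{equation}\label{eq:vare}
T(v)\leq c\qquad\Leftrightarrow\qquad\varphi(v+w)\leq c+T(w)+e\quad\forall w\in\W.
\end{equation}
Let $D$ be directed with supremum $v$ and put $c:=\sup T(D)$. For $w\in\W$ and $\delta>0$ the map
\[
x\mapsto\varphi(x+w+\delta\bar v)=\delta\,\varphi\big(\delta^{-1}(x+w)+\bar v\big)
\]
has the $\mcp$, by $(i)$ and \eqref{eq:sup}. Therefore
\[
\varphi(v+w)\leq\sup_{d\in D}\varphi(d+w+\delta\bar v)\leq c+T(w)+\delta\psi(\bar v)+e.
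\]
Taking the infimum in $\delta$ and using $e+e=e$, we obtain the right hand side of \eqref{eq:vare}. Hence $T(v)\leq c$. Being monotone, $T$ has the $\mcp$.

\noindent$(ii)\Rightarrow(iii)$ is obvious.

\noindent$(iii)\Rightarrow(i)$ Let $D$ be directed with supremum $v$ and put $r:=\sup\varphi(D+\bar v)$. Corollary \ref{cor:tight} gives a linear $M\geq\varphi$ with $M\leq r$ on $D+\bar v$. In particular $M(\bar v)\leq r$. By $(iii)$ there is a morphism $T\leq M$ with $\varphi\leq T+\eps r$, so
\[
\varphi(v+\bar v)\leq\sup T(D+\bar v)+\eps r\leq r+\eps r=r.
\]
Since $\varphi$ is monotone, this proves $(i)$.
\end{proof}

If $\varphi\leq M\leq\psi$ with $M$ linear, $(i)$ holds and $\eps(M(\bar v))=0$, then $(iii)$ applied to $M$ gives a morphism between $\varphi$ and $\psi$. This is the existence statement of \cite[Theorem 3.27(i)]{Gig25} for $L=0$, with no assumption on the source.

\begin{remark}[Duality]
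If $\varphi$ has the $\mcp$, then Corollary \ref{cor:tight} with $D=\{v\}$ and Theorem \ref{thm:sandwich} give
\[
\varphi(v)=\min\{T(v):T\in\Hom(\W,\J),\ T\geq\varphi\}\qquad\forall v\in\W.
\]
For a hyperbolic norm this is the duality formula behind \cite[Proposition 3.35]{Gig25}, now on any wedge. This scalar case also follows from \cite{Kei08}.\fr
\end{remark}

We turn to extensions. Let $\W'$ be a subwedge of $\W$, let $M$ be linear on $\W'$ and let $\varphi$ be superadditive on $\W$. We call a subadditive map $\psi$ on $\W$ \emph{admissible} if
\begin{equation}\label{eq:adm}
a,c\in\W',\quad b,d\in\W,\quad a+b\leq c+d\qquad\Rightarrow\qquad M(a)+\varphi(b)\leq M(c)+\psi(d).
\end{equation}
This is the assumption of \cite[Theorem 3.17]{Gig25}. It is necessary for the existence of a linear extension of $M$ between $\varphi$ and $\psi$.

\begin{theorem}[Extension to morphisms]\label{thm:ext}
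Let $\W$ be a wedge, let $M$ and $\varphi$ be as above with values in a cone with joins, and assume that an admissible map exists. Put
\[
\varphi_M(v):=\sup\big\{(M(a)+\varphi(b))\ominus M(c)\ :\ a,c\in\W',\ b\in\W,\ a+b\leq c+v\big\}.
\]
For every admissible $\psi$, the map $M$ has a linear extension between $\varphi$ and $\psi$. Such an extension can be chosen to be a morphism for every admissible $\psi$ if and only if $\varphi_M$ has the $\mcp$.
\end{theorem}
\begin{proof}
By \eqref{eq:res}, a subadditive $\psi$ is admissible if and only if $\varphi_M\leq\psi$. Hence $\varphi_M(0)=0$, and $\varphi_M$ is homogeneous. If the triples $(a,b,c)$ and $(a',b',c')$ compete in the definitions of $\varphi_M(v)$ and $\varphi_M(v')$, then both of them and their sum compete for $z:=\varphi_M(v+v')$. Lemma \ref{le:three} gives
\[
\big((M(a)+\varphi(b))\ominus M(c)\big)+\big((M(a')+\varphi(b'))\ominus M(c')\big)\leq z,
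\]
so $\varphi_M$ is superadditive. For admissible $\psi$ put
\[
\psi_M(v):=\inf\{M(c)+\psi(d):c\in\W',\ d\in\W,\ c+d=v\}.
\]
This map is subadditive, and \eqref{eq:adm} gives $\varphi_M\leq\psi_M$. Moreover $\varphi\leq\varphi_M$ and $\psi_M\leq\psi$ on $\W$, while $M\leq\varphi_M\leq\psi_M\leq M$ on $\W'$. Thus every linear map between $\varphi_M$ and $\psi_M$ is an extension as required. One exists by Lemma \ref{le:min}. If $\varphi_M$ has the $\mcp$, Theorem \ref{thm:sandwich} provides a morphism.

Conversely, every linear extension of $M$ that dominates $\varphi$ also dominates $\varphi_M$. So if a morphism can always be chosen, there is one between $\varphi_M$ and each of its subadditive majorants. By Theorem \ref{thm:sandwich}, $\varphi_M$ has the $\mcp$.
\end{proof}

\subsection{The target must be a cone with joins}\label{se:target}

We need a gluing construction. Let $\pi:\Co_0\to\Co_1$ be a morphism of cones and put
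\[
\Co_\pi:=\big(\Co_0\times[0,\infty)\big)\ \cup\ \big(\Co_1\times\{\infty\}\big),\qquad
\bar\pi(a,r):=\pi(a)\ \ (r<\infty),\qquad\bar\pi(b,\infty):=b.
\]
On the first layer the operations are componentwise. If $x$ or $y$ lies in the second layer, we set $x+y:=(\bar\pi(x)+\bar\pi(y),\infty)$. Also, $\lambda(b,\infty):=(\lambda b,\infty)$ for $\lambda>0$, and $0x:=(0,0)$.

This is a prewedge. Its first layer is a lower set with the product order, and $x\leq(b,\infty)$ if and only if $\bar\pi(x)\leq b$. Let $D\subset\Co_\pi$ be directed. If its second coordinates have a finite bound, its supremum is computed componentwise, because $\pi$ has the $\mcp$. Otherwise its supremum is $(\sup\bar\pi(D),\infty)$. Hence $\Co_\pi$ is a cone and $\bar\pi$ is a morphism.

If $T$ is a morphism on $\Co_\pi$ with $T(0,1)=0$, then $T(a,0)=\sup_{r<\infty}T(a,r)=T(\pi(a),\infty)$. Therefore
\begin{equation}\label{eq:glue}
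T(0,1)=0,\quad\pi(a)=\pi(a')\qquad\Rightarrow\qquad T(a,0)=T(a',0).
\end{equation}

The equivalence of $(i)$ and $(iii)$ below is the counterpart for cones of the theorem of Bonnice, Silverman and To \cite{BS67,To71}, and of Wehrung's characterization \cite{Weh92}.

\begin{theorem}[Characterization of the targets]\label{thm:target}
For a cone $\Co$ the following are equivalent:
\begin{itemize}
\item[i)] $\Co$ is a cone with joins.
\item[ii)] For every cone $\W$, every superadditive $\varphi:\W\to\Co$ with the $\mcp$ and every linear $M\geq\varphi$, there is a morphism $T$ with $\varphi\leq T\leq M$.
\item[iii)] For every wedge $\W$ and all $\Co$-valued $M,\varphi,\psi$ as in \eqref{eq:adm}, the map $M$ has a linear extension between $\varphi$ and $\psi$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems \ref{thm:sandwich} and \ref{thm:ext} show that $(i)$ implies $(ii)$ and $(iii)$. For the converses we use the following property of $\Co$, in which $x,v\in\Co$ and $\emptyset\neq S\subset\Co$:
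\begin{equation}\label{eq:R}
x\leq v+\sigma\quad\forall\sigma\in S\qquad\Rightarrow\qquad x\leq v+c\ \text{ for some lower bound $c$ of $S$}.
\end{equation}

\noindent{\sc Step 1: \eqref{eq:R} implies $(i)$.} Let $a_1,a_2$ be lower bounds of $S\neq\emptyset$, and write each $\sigma\in S$ as $a_1+\sigma'$. By \eqref{eq:R} there is a lower bound $c$ of the $\sigma'$ with $a_2\leq a_1+c$. Then $a_1+c$ is a lower bound of $S$ above $a_1$ and $a_2$. So the lower bounds of $S$, which include $0$, form a directed set, and its supremum is $\inf S$. Applying \eqref{eq:R} to $x:=\inf(v+S)$ gives $x\leq v+\inf S$, and the opposite inequality is clear. For $S=\emptyset$ both sides of \eqref{eq:inf} equal $\infty$.

\smallskip
Now fix $x,v,S$ as on the left of \eqref{eq:R}. For $\mu:S\to[0,\infty]$ write $|\mu|:=\sum_\sigma\mu_\sigma$, and let $\delta_\sigma$ be the indicator of $\{\sigma\}$. Let $P$ be the set of finitely supported $\mu:S\to[0,\infty)$. For $s\in[0,\infty)$ and $\mu\in P$ we have
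\begin{equation}\label{eq:ell}
\min\{s,|\mu|\}\,x\ \leq\ \ell(s,\mu):=sv+\sum_\sigma\mu_\sigma\sigma.
\end{equation}
Indeed, choose $\nu\leq\mu$ with $|\nu|=\min\{s,|\mu|\}$ and add the inequalities $\nu_\sigma x\leq\nu_\sigma(v+\sigma)$.

\smallskip
\noindent{\sc Step 2: $(ii)$ implies \eqref{eq:R}.} Let $\pi:[0,\infty]\times[0,\infty]^S\to[0,\infty]^2$ be the morphism $\pi(s,\mu):=(s,|\mu|)$, and let $\W:=\Co_\pi$. Put
\[
\varphi(y):=\min\{\bar\pi_1(y),\bar\pi_2(y)\}\,x,\qquad\text{where }\infty x:=\sup_nnx.
\]
This map is superadditive with the $\mcp$, because $t\mapsto tx$ is a morphism on $[0,\infty]$. Put $M((s,\mu),r):=\ell(s,\mu)$ if $s,r<\infty$ and $\mu\in P$, and $M:=\infty$ elsewhere. Then $M$ is linear, and $M\geq\varphi$ by \eqref{eq:ell}.

Let $T$ be given by $(ii)$. Since $T((0,0),1)\leq M((0,0),1)=0$, by \eqref{eq:glue} the element $c:=T((0,\delta_\sigma),0)$ does not depend on $\sigma$. From $T\leq M$ we get $c\leq\sigma$ for every $\sigma\in S$, and
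\[
x=\varphi((1,\delta_\sigma),0)\leq T((1,0),0)+c\leq v+c.
\]

\noindent{\sc Step 3: $(iii)$ implies \eqref{eq:R}.} Let $\W:=[0,\infty)^2\times P$ and $\W':=\{(s,t,\mu)\in\W:t=|\mu|\}$. Put $M(s,|\mu|,\mu):=\ell(s,\mu)$ and $\varphi(s,t,\mu):=\min\{s,t\}x$, and let $\psi$ be $\infty$ on $\W\setminus\{0\}$ and $0$ at $0$. In \eqref{eq:adm} only the case $d=0$ needs checking. Then $c-a\in\W'$ and $b\leq c-a$, so $\varphi(b)\leq M(c-a)$ by \eqref{eq:ell}, as required.

Let $\hat M$ be the extension given by $(iii)$ and put $c:=\hat M(0,1,0)$. Then $c\leq M(0,1,\delta_\sigma)=\sigma$ for every $\sigma\in S$, and $x=\varphi(1,1,0)\leq\hat M(1,0,0)+c=v+c$.
\end{proof}

\subsection{Separation of closed convex sets}

Scalar morphisms may be too few to separate a point from a closed convex set (Section \ref{se:dixmier}). Morphisms into cones with joins always suffice. The proof passes to formal differences, as in R\aa dstr\"om's embedding \cite{Rad52}. It then uses the Dedekind completion \cite[Section 2.1]{KvG19}: every directed Archimedean ordered vector space $G$ is an ordered subspace of a Dedekind complete vector lattice $E$, each element of which is both the supremum of a subset of $G$ and the infimum of one. In particular, suprema existing in $G$ are preserved, and an order unit of $G$ is an order unit of $E$.

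\begin{theorem}[Separation]\label{thm:sep}
Let $K$ be a non-empty closed convex subset of a wedge $\W$. Then there are a cone with joins $\J$, an element $u\in\J$ and a morphism $T:\W\to\J$ such that $K=\{T\leq u\}$.
\end{theorem}
\begin{proof}
{\sc The gauge.} Put $g(y):=\inf\{t>0:y\in tK\}\in[0,\infty]$. By convexity $g$ is subadditive. Since $K$ is closed, \eqref{eq:arch} gives $\{g\leq t\}=tK$ for $t\in(0,\infty)$. Thus $g$ has the $\mcp$, and $F:=\{g<\infty\}$ is a subwedge and a lower set.

\smallskip
\noindent{\sc An ordered vector space.} For $\alpha=(y,s)\in F\times[0,\infty)$ define $g_\alpha:F\to\R$ by $g_\alpha(w):=g(y+w)+s$. Write $\alpha\preceq\beta$ if $g_\alpha\leq g_\beta$. This preorder is compatible with sums and products by scalars, as one sees by translating and rescaling $w$. Moreover $0\preceq\alpha$ for all $\alpha$. We claim that
\[
\alpha+\gamma\preceq\beta+\gamma\qquad\Rightarrow\qquad\alpha\preceq\beta.
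\]
Indeed, using the assumption $n$ times we get $n\alpha+\gamma\preceq n\beta+\gamma$, whence $\alpha\preceq\beta+\frac1n\gamma$. If $\gamma=(z,r)$, this gives $g_\alpha\leq g_\beta+\frac1n(g(z)+r)$ for all $n$, and the claim follows.

Identify $\alpha$ and $\beta$ when $g_\alpha=g_\beta$. By the claim, the formal differences $[\alpha]-[\beta]$ form a vector space $G$, partially ordered by declaring $[\alpha]-[\beta]\geq0$ when $\beta\preceq\alpha$. Since $0\preceq(y,s)\preceq(0,g(y)+s)$, the element $u:=[(0,1)]$ is an order unit. The space $G$ is Archimedean, because $[\alpha]-[\beta]\leq\frac1nu$ means $g_\alpha\leq g_\beta+\frac1n$.

\smallskip
\noindent{\sc The morphism.} Let $E$ be the Dedekind completion of $G$ and $\J:=E_+^\infty$. Define the linear map $T$ by $T(y):=[(y,0)]$ on $F$ and $T:=\infty$ elsewhere. For $t\in[0,\infty)$ we have
\begin{equation}\label{eq:Tg}
T(y)\leq tu\qquad\Leftrightarrow\qquad g(y)\leq t.
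\end{equation}
Indeed, for $y\in F$ the left hand side means $g(y+w)\leq g(w)+t$ for all $w\in F$. In particular $K=\{T\leq u\}$.

Let $D\subset\W$ be directed with supremum $v$. If $v\notin F$, then $\sup g(D)=\infty$. By \eqref{eq:Tg} the set $T(D)$ has no upper bound in $E$, so $\sup T(D)=\infty=T(v)$. If $v\in F$, let $[\alpha]-[(y,s)]$ be an upper bound of $T(D)$ in $G$. This means
\[
g(d+y+w)+s\leq g_\alpha(w)\qquad\forall d\in D,\ w\in F.
\]
By \eqref{eq:sup} and the $\mcp$ of $g$, the same holds with $v$ in place of $d$. Hence $T(v)$ is the supremum of $T(D)$ in $G$, and so in $E$ and in $\J$.
\end{proof}

\begin{corollary}[Embedding]\label{cor:emb}
Every wedge $\W$ admits a morphism $T$ into a cone with joins such that $T(y)\leq T(x)$ if and only if $y\leq x$.
\end{corollary}
\begin{proof}
For $x\in\W$ let $T_x$ and $u_x$ be given by Theorem \ref{thm:sep} for $K=\dn x$. Let $T:=(T_x)_{x\in\W}$, with values in the product of the targets. If $T(y)\leq T(x)$, then $T_x(y)\leq T_x(x)\leq u_x$, so $y\leq x$.
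\end{proof}

\subsection{The directed truncation property}

Following \cite[Definition 2.13]{Gig25}, a wedge has the \emph{directed truncation property} if for every directed $D$ having a supremum
\begin{equation}\label{eq:trunc}
x\leq\sup D\qquad\Rightarrow\qquad x\in\widehat{\dn x\cap\dn D}.
\end{equation}
In domain theory this is called meet-continuity \cite{KLL03}. It follows from the directed decomposition property \cite[Definition 3.25]{Gig25}: applied to $\sup D=x+z$, the latter provides a subset of $\dn x\cap\dn D$ whose closure contains $x$.

\begin{theorem}[Characterization of the sources]\label{thm:source}
For a wedge $\W$ the following are equivalent:
\begin{itemize}
\item[i)] $\W$ has the directed truncation property.
\item[ii)] For every cone with joins $\J$ and all linear $L,M:\W\to\J$, the map $\Proj(M)$ is a morphism and $\Proj(L+M)=\Proj(L)+\Proj(M)$.
\item[iii)] For every cone with joins $\J$, every superadditive $\varphi:\W\to\J$ with the $\mcp$ and all linear $L,M$ with $\varphi\leq L+M$, there is a morphism $T\leq M$ with $\varphi\leq L+T$.
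\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$. {\sc Additivity.} Let $f$ have the $\mcp$, and let $N_1,N_2$ be monotone with $f\leq N_1+N_2$. We claim that $f\leq N_1+\Proj(N_2)$. The map
\[
h(v):=\sup_{x\leq v}\big(f(x)\ominus N_1(x)\big)
\]
is monotone and satisfies $h\leq N_2$ and $f\leq N_1+h$, so it suffices to show that it has the $\mcp$. Suppose $h\leq c$ on a directed set $D$ having a supremum, and let $x\leq\sup D$. Every $y\in\dn x\cap\dn D$ satisfies $f(y)\leq N_1(y)+c\leq N_1(x)+c$. By \eqref{eq:trunc} we get $f(x)\leq N_1(x)+c$. Hence $h(\sup D)\leq c$, proving the claim.

Apply the claim to $f=\Proj(L+M)$, first with $(N_1,N_2)=(L,M)$ and then with $(\Proj(M),L)$. This gives $\Proj(L+M)\leq\Proj(L)+\Proj(M)$. The opposite inequality holds because the right hand side has the $\mcp$ and is at most $L+M$.

\smallskip
\noindent{\sc Linearity.} Put $p:=\Proj(M)$. For $\lambda>0$ the map $y\mapsto\lambda^{-1}p(\lambda y)$ has the $\mcp$ and is at most $M$, hence at most $p$. Using this for $\lambda$ and $\lambda^{-1}$, and noting that $p(0)=0$, we see that $p$ is homogeneous. Thus
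\[
S(v):=\sup\{p(v_1)+\dots+p(v_n)\ :\ n\geq0,\ v_1+\dots+v_n\leq v\}
\]
is superadditive, and $p\leq S\leq M$. We prove by induction on $n$ that for all $a,c\in\J$ and all directed $D$ having a supremum
\begin{equation}\label{eq:ind}
a+S\leq c\ \text{ on }D,\qquad\sum_{i=1}^nv_i\leq\sup D\qquad\Rightarrow\qquad a+\sum_{i=1}^np(v_i)\leq c.
\end{equation}
The case $n=0$ is trivial. For $n\geq1$ fix $y\in\dn v_1\cap\dn D$ and $\delta\in(0,1)$. Passing to a cofinal subset of $D$, write $d=y+z_d$ for every $d\in D$. Also write $\sup D=y+z$ with $z\geq v_2+\dots+v_n$. By \eqref{eq:canc1}, the set $D':=\{\delta y+z_d:d\in D\}$ is directed and has $\delta y+z$ as an upper bound.

This bound is the supremum of $D'$. Indeed, any upper bound $u$ satisfies $u\geq\delta y$ and
\[
(1-\delta)y+u\geq\sup D=(1-\delta)y+(\delta y+z).
\]
By \eqref{eq:canc1}, $\delta y+z\leq u+\lambda y\leq(1+\frac\lambda\delta)u$ for every $\lambda>0$. So $\delta y+z\leq u$ by \eqref{eq:sup}.

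For every $d\in D$ we have $a+(1-\delta)p(y)+S(\delta y+z_d)\leq a+S(d)\leq c$. The induction hypothesis, applied to $D'$ with $a+(1-\delta)p(y)$ in place of $a$, gives
\[
a+(1-\delta)p(y)+\sum_{i=2}^np(v_i)\leq c.
\]
By \eqref{eq:arch} and \eqref{eq:sup} this also holds with $\delta=0$. The set of all $y$ satisfying the resulting inequality is closed and contains $\dn v_1\cap\dn D$. By \eqref{eq:trunc} it contains $v_1$, and \eqref{eq:ind} is proved.

Taking $a=0$ in \eqref{eq:ind} shows that $S$ has the $\mcp$. Theorem \ref{thm:sandwich} gives a morphism $T$ with $p\leq S\leq T\leq M$. By maximality of $p$ we have $p=T$.

\smallskip
\noindent$(ii)\Rightarrow(iii)$ Take $T:=\Proj(M)$ and note that $\varphi\leq\Proj(L+M)\leq L+T$.

\smallskip
\noindent$(iii)\Rightarrow(i)$ Let $D$ be directed with $x\leq\sup D$. Put $A:=\dn x\cap\dn D$ and $K:=\widehat A$. The set $A$ is convex because $D$ is directed. For $\theta\in(0,1)$ the map $(y,z)\mapsto\theta y+(1-\theta)z$ has the $\mcp$ in each variable and sends $A\times A$ into $K$. It therefore sends $K\times A$, and then $K\times K$, into $K$. So $K$ is convex, and Theorem \ref{thm:sep} gives a morphism $\varphi:\W\to\J$ and $u\in\J$ with $K=\{\varphi\leq u\}$.

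On the wedge $\W\times\W$ consider the superadditive map
\[
\Phi(y_1,y_2):=\sup\{\varphi(y):y\leq y_1,\ y\leq y_2\}.
\]
We have $\Phi\leq u$ on the directed set $\{x\}\times D$. By Corollary \ref{cor:tight} there is a linear $\Lambda\geq\Phi$ with the same bound. Put $L(y):=\Lambda(y,0)$ and $M(y):=\Lambda(0,y)$. Then $\varphi(y)\leq\Phi(y,y)\leq L(y)+M(y)$. With $T$ as in $(iii)$,
\[
\varphi(x)\leq L(x)+T(\sup D)=\sup_{d\in D}\big(L(x)+T(d)\big)\leq\sup_{d\in D}\Lambda(x,d)\leq u.
\]
Hence $x\in K$.
\end{proof}

The next statement contains items $(i)$ and $(ii)$ of \cite[Theorem 3.27]{Gig25}.

\begin{corollary}
Let $\W$ be a wedge with the directed truncation property and $\J$ a cone with joins.
\begin{itemize}
\item[i)] Let $\varphi$ be superadditive and $L,M$ linear, with $\varphi\leq L+M\leq\psi$. Assume that for some $\bar v$ the map $\varphi(\cdot+\bar v)$ has the $\mcp$ and $\eps((L+M)(\bar v))=0$. Then the morphism $\Proj(M)$ satisfies $\varphi\leq L+\Proj(M)\leq\psi$.
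\item[ii)] On $\Hom(\W,\J)$ the order induced by the sum is the pointwise one, and $\Hom(\W,\J)$ is a cone.
\end{itemize}
\end{corollary}
\begin{proof}
For $(i)$, Theorem \ref{thm:sandwich} gives a morphism $T$ with $\varphi\leq T\leq L+M$. Then $T\leq\Proj(L+M)\leq L+\Proj(M)\leq\psi$.

For $(ii)$, let $L_1\leq L_2$ pointwise. By \cite[Proposition 3.12]{Gig25} there is a linear $M$ with $L_1+M=L_2$. Applying $\Proj$ gives $L_1+\Proj(M)=L_2$, so the two orders agree. Pointwise suprema of directed families of morphisms are morphisms, which gives both \eqref{eq:arch} and directed completeness.
\end{proof}

\section{The Baire property of the chronological topology}

A \emph{hyperbolic norm} on a wedge $\W$ is a superadditive map $\hn:\W\to[0,\infty]$. Write $v\ll w$ if $w=v+z$ for some $z$ with $\hn(z)>0$. The \emph{chronological topology} is generated by the sets $I^+(v):=\{w:v\ll w\}$ and $I^-(v):=\{w:w\ll v\}$. Since $\hn$ is monotone, it is positive on every $I^+(v)$, and
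\begin{equation}\label{eq:push}
v'\leq v\ll w\leq w'\qquad\Rightarrow\qquad v'\ll w'.
\end{equation}

We recall the strong Choquet game \cite[Section 8.D]{Kec95}. At round $n\geq1$ the first player picks an open set $U_n$, contained in $V_{n-1}$ if $n>1$, and a point $z_n\in U_n$. The second player answers with an open $V_n$ such that $z_n\in V_n\subset U_n$, and wins if $\bigcap_nU_n\neq\emptyset$. The space is \emph{strong Choquet} if the second player has a winning strategy.

\begin{theorem}[Baire category theorem]\label{thm:baire}
Let $\W$ be a wedge in which every non-decreasing sequence with an upper bound has a supremum, and let $\hn$ be any hyperbolic norm on it. Then the chronological topology is strong Choquet. In particular, countable intersections of dense open sets are dense.
\end{theorem}

This applies to every hyperbolic Banach space, and also to the Lorentzification of every Banach space, which is locally complete by \cite[Section 5.2]{Gig25}. In place of joins we use a rescaling that makes the points $z_n$ increase. The device goes back to Thompson's completeness proof \cite{Tho63}.

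\begin{proof}
{\sc The strategy.} Put $\lambda_n:=\frac n{n+1}$ and $\theta_n:=\lambda_n/\lambda_{n+1}<1$. If $\hn(z_n)=0$, play $V_n:=U_n$. Otherwise choose finitely many $v_i,w_j$ with
\[
z_n\in\bigcap_iI^+(v_i)\cap\bigcap_jI^-(w_j)\subset U_n.
\]
Write $z_n=v_i+p_i$ and $w_j=z_n+q_j$, with $p_i,q_j$ of positive norm. Put $v_i':=v_i+\frac12p_i$ and $w_j':=z_n+\frac12q_j$, so that $v_i\ll v_i'\ll z_n\ll w_j'\ll w_j$. By \eqref{eq:push},
\[
Q_n:=\{y:v_i'\leq y\text{ for all }i,\ \ y\leq w_j'\text{ for all }j\}\subset U_n.
\]
Play
\[
V_n:=I^+(\theta_nz_n)\cap I^-(2z_n)\cap\bigcap_iI^+(v_i')\cap\bigcap_jI^-(w_j').
\]
This open set is contained in $Q_n$, and it contains $z_n$ because $\hn(z_n)>0$.

\smallskip
\noindent{\sc Case 1: $\hn(z_n)=0$ for all $n$.} Then $z_n$ lies in no set $I^+(v)$. So $U_n$ contains a neighbourhood of $z_n$ of the form $\bigcap_jI^-(w_j)$, which contains $0$ by \eqref{eq:push}. Hence $0\in\bigcap_nU_n$.

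\smallskip
\noindent{\sc Case 2: $\hn(z_N)>0$ for some $N$.} By induction, $z_{n+1}\in I^+(\theta_nz_n)$ and $\hn(z_{n+1})>0$ for all $n\geq N$. Thus $(\lambda_nz_n)_{n\geq N}$ is non-decreasing. It is bounded by $2z_N$, so it has a supremum $z$.

Fix $n\geq N$, and let $v_i',w_j'$ be the points chosen at round $n$. For $m>n$ we have $z_m\in V_n\subset Q_n$, hence $\lambda_mv_i'\leq\lambda_mz_m$ and $\lambda_mz_m\leq w_j'$. Taking suprema in $m$ and using \eqref{eq:arch} gives $v_i'\leq z$ and $z\leq w_j'$. So $z\in Q_n\subset U_n$ for all $n\geq N$, and the strategy wins.

\smallskip
For the last claim, let the sets $O_n$ be open and dense, and let $V_0$ be open and non-empty. The first player can play $U_n:=V_{n-1}\cap O_n$, and then $V_0\cap\bigcap_nO_n\neq\emptyset$.
\end{proof}

\section{Examples}\label{se:examples}

\subsection{Positive operators}\label{se:operators}

The bounded positive operators on $\ell^2$, with one absorbing point added, form a cone. Let $P_n$ be the projection on the first $n$ coordinates, so that $\sup_nP_n={\rm Id}$. Let $x$ be the orthogonal projection on the line spanned by a vector with infinitely many non-zero coordinates. Then $x\leq{\rm Id}$ and $\dn x=\{tx:t\in[0,1]\}$, while $tx\leq P_n$ forces $t=0$. So \eqref{eq:trunc} fails, and with it the directed decomposition property. Theorems \ref{thm:sandwich} and \ref{thm:baire} still apply.

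\subsection{There may be no largest morphism below a linear map}\label{se:nolargest}

Let $\pi:[0,\infty]^3\to[0,\infty]^2$ be given by $\pi(a):=(a_1+a_3,a_2+a_3)$, and let $\Co_\pi$ be as in Section \ref{se:target}. Let $M(a,r):=a_1+a_2+a_3$ on the first layer and $M:=\infty$ on the second. The components $\bar\pi_1,\bar\pi_2$ are morphisms below the linear map $M$.

Suppose that a morphism $T\leq M$ dominates both. Then $T(0,1)=0$. Since $\pi(e_1+e_2)=\pi(e_3)$, where the $e_i$ are the coordinate vectors, \eqref{eq:glue} gives
\[
2\leq T(e_1,0)+T(e_2,0)=T(e_3,0)\leq1,
\]
which is absurd. In particular $\Proj(M)$ is not linear, and the morphism in Theorem \ref{thm:sandwich} must depend on $\varphi$.

\subsection{A cone whose dual is not a wedge}

Let $\Co:=[0,\infty)^2\cup\{\infty\}$, a cone with joins. For $\lambda,\eta\geq0$ put $L_{\lambda,\eta}(a,b):=\lambda a+\eta b$ and $L_{\lambda,\eta}(\infty):=\infty$. These maps are linear, and they are morphisms when $\lambda,\eta>0$.

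No map $N$ with the $\mcp$ satisfies $L_{1,1}+N=L_{1,2}$. Indeed, we would have $N(a,b)=b$ at all finite points, hence
\[
N(\infty)=\sup_nN(n,0)=0<N(0,1),
\]
against monotonicity. On the other hand $L_{1,2}=tL_{1,1}+L_{1-t,2-t}$ for every $t\in[0,1)$. So in the order that the sum induces on $\Co^*$, the map $L_{1,2}$ is above every $tL_{1,1}$ but not above $L_{1,1}$. Thus $\Co^*$ violates \eqref{eq:arch}.

The data $\varphi=\psi=L_{1,2}$, $L=L_{1,1}$, $M=L_{0,1}$, $\bar v=0$ satisfy the assumptions of \cite[Theorem 3.24]{Gig25}, whose conclusion is the existence of such an $N$. The difficulty lies in the transfinite construction of $\Proj(M)$ used there, which in this example stops at a map that is not monotone.

\subsection{A cone with too few scalar morphisms}\label{se:dixmier}

This example rests on the classical absence of normal measures on the Dedekind completion $E$ of $C([0,1])$, see \cite{Dix51}. Let $\Co:=E_+^\infty$ and let $\mathbf 1$ be the constant function. We claim that
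\[
T(\mathbf 1)\in\{0,\infty\}\qquad\forall T\in\Co^*.
\]
Otherwise $T$ is given on $C([0,1])_+$ by a finite measure $\mu\neq0$. Taking small intervals around a dense sequence of non-atoms, we find a dense open set $O$ with $\mu(O)<\mu([0,1])$. Let $f_n\geq0$ be continuous and increase pointwise to the indicator of $O$. Their supremum is $\mathbf 1$ in $C([0,1])$, hence in $\Co$. Then $T(\mathbf 1)=\mu(O)<T(\mathbf 1)$, a contradiction.

In particular, $\Co^*$ does not separate $2\cdot\mathbf 1$ from $\dn\mathbf 1$. Now put
\[
\hn(v):=\sup\{t\geq0:t\mathbf 1\leq v\},\qquad\psi(v):=\inf\{t\geq0:v\leq t\mathbf 1\}.
\]
Then $\hn$ is a hyperbolic norm, $\psi\geq\hn$ is subadditive with the $\mcp$, and both equal $1$ at $\mathbf 1$. No morphism lies between them. So in Theorem \ref{thm:sandwich} the $\mcp$ cannot be moved from the lower bound to the upper one. Also, the bidual norm of $\mathbf 1$ is $\inf\{T(\mathbf 1):T\in\Co^*,\ T\geq\hn\}=\infty$, while $\hn(\mathbf 1)=1$.

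\subsection{A wedge whose directed completion is not a cone}

We show that in Corollary \ref{cor:emb} the directed completion cannot be used as the target. Let $Q\subset\R^2$ be the convex hull of the closed unit discs centred at $(\pm1,0)$, and let $\W$ be the wedge of affine functions that are non-negative on $Q$. This is the Lorentzification of the normed plane whose dual ball is $Q$.

Let $(\overline\W,\iota)$ be its directed completion, with the operations extended by the $\mcp$ as in \cite[Remark 3.5]{Gig25}. Suprema below refer to the order of the completion. For $p\in Q$, evaluation at $p$ has the $\mcp$ on $\W$. By \cite[Theorem 2.5]{Gig25} its unique extension with the $\mcp$ is
\[
e_p(z)=\sup\{w(p):w\in\W,\ \iota(w)\leq z\}.
\]
Uniqueness gives $e_p(\iota(w)+z)=w(p)+e_p(z)$.

Put $k:=1-x_2$, $f:=2+x_1$ and $g:=\sup_n\iota(f+nk)$. On $Q$ the function $k$ vanishes exactly on the segment joining $p:=(-1,1)$ and $q:=(1,1)$, where $f\geq1$. By compactness, for $\eta\in[0,1)$ we have $f-\eta+nk\in\W$ for all $n\geq n_\eta$. Therefore
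\[
g=\eta\,\iota(1)+\sup_{n\geq n_\eta}\iota(f-\eta+nk).
\]
Suppose that $g=\iota(1)+z$ for some $z\in\overline\W$. Since $e_p(g)=1$ and $e_q(g)=3$, we get $e_p(z)=0$ and $e_q(z)=2$. But $Q$ has a unique supporting line at $p$, so every $w\in\W$ vanishing at $p$ is a multiple of $k$ and vanishes at $q$. Thus $e_p(z)=0$ forces $e_q(z)=0$, a contradiction.

In the order induced by the sum, $g$ is therefore above $\eta\,\iota(1)$ for every $\eta<1$, but not above $\iota(1)$. Hence $\overline\W$ violates \eqref{eq:arch} and is not a cone.

\end{document}
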